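\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Stationary Radon measures beyond finite support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a nondegenerate probability measure on a compactly generated, locally compact, second countable group. We show that if $\mu$ has all exponential moments, then every co-compact action on a locally compact Hausdorff space has a nonzero $\mu$-stationary Radon measure, and that no weaker moment condition suffices. For a countable group, the same conclusion holds for every $\mu$ if and only if the group is supramenable. Our method also gives, on every countable amenable group, a symmetric, fully supported measure whose positive harmonic functions are all constant. Finally, we show that co-compactness is needed for every countably infinite group and every nondegenerate $\mu$.
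\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact, second countable group, acting continuously on a nonempty locally compact Hausdorff space $X$. We call $X$ a \emph{$G$-space}, and say that it is \emph{co-compact} if $X=GK$ for some compact $K\subseteq X$. Let $\mu$ be a probability measure on $G$. It is \emph{nondegenerate} if its support generates a dense subsemigroup. We ask when $X$ carries a nonzero Radon measure $\lambda$ that is $\mu$-stationary, i.e., satisfies $\int g\lambda\,\dd\mu(g)=\lambda$.

For compact $X$ such a measure is provided by the Markov--Kakutani theorem. In the non-compact case, existence is known under recurrence assumptions on the induced Markov chain \cite{Lin}, and for particular classes of actions \cite{BE,DKNP}. A transient chain need not have a stationary measure, even on a countable state space \cite{Derman,Harris,Veech}.

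For invariant measures of a discrete group $\Gamma$ the relevant notion is Rosenblatt's \cite{Ros74}: $\Gamma$ is \emph{supramenable} if every nonempty $A\subseteq\Gamma$ has mass one for some invariant, finitely additive measure on $\Gamma$. Kellerhals, Monod and R{\o}rdam \cite[Theorem 1.1]{KMR} proved that this holds exactly when every co-compact $\Gamma$-space has a nonzero invariant Radon measure.

Alhalimi, Hutchcroft, Pan, Tamuz and Zheng \cite[Theorems 1 and 2]{AHPTZ} showed that this obstruction disappears for stationary measures, when $\mu$ is nondegenerate and \emph{finitely supported}. In that case every co-compact $\Gamma$-space has a nonzero $\mu$-stationary Radon measure, and every nonempty $A\subseteq\Gamma$ has mass one for some $\mu$-stationary, finitely additive measure. They suggested that these results might hold without finite support, and for sufficiently regular measures on locally compact groups. We determine how far they extend.

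If $G$ is compactly generated, let $|\cdot|$ be the word length with respect to a compact, symmetric, generating neighborhood of the identity. We say that $\mu$ has \emph{all exponential moments} if $\int e^{c|g|}\,\dd\mu(g)<\infty$ for every $c>0$.

\begin{maintheorem}\label{thm:exist}
Let $G$ be compactly generated, and let $\mu$ be nondegenerate, with all exponential moments. Then every co-compact $G$-space has a nonzero $\mu$-stationary Radon measure. If $G$ is discrete, then moreover every nonempty $A\subseteq G$ has mass one for some $\mu$-stationary, finitely additive measure on $G$.
\end{maintheorem}

No regularity is required of $\mu$, which may be singular with respect to Haar measure. Harnack's inequality can fail on locally compact groups \cite{AB}, but we need only a version of it for thickened sets, which always holds.

The moment condition cannot be improved. Given a nondecreasing function $w\colon\{0,1,\ldots\}\to[1,\infty)$, the \emph{$w$-moment} of $\mu$ is $\int w(|g|)\,\dd\mu(g)$.

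\begin{maintheorem}\label{thm:sharp}
Let $w$ be nondecreasing, with $\liminf_n w(n)^{1/n}<\infty$.
\begin{enumerate}[(i)]
\item The group $BS(1,2)=\langle x\mapsto x/2,\ x\mapsto x+1\rangle$ has a nondegenerate probability measure $\mu$ with finite $w$-moment for which there is no nonzero $\mu$-stationary Radon measure on $\R$.
\item The free group $\bF_3$ has a symmetric, nondegenerate probability measure $\mu$ with finite $w$-moment, and a co-compact action with no nonzero $\mu$-stationary Radon measure.
\end{enumerate}
\end{maintheorem}

Thus a finite $w$-moment guarantees stationary measures for all co-compact actions of all finitely generated groups if and only if $w(n)^{1/n}\to\infty$. A similar threshold appears in Gou\"ezel's work on Martin boundaries of hyperbolic groups \cite{Gouezel}.

We next remove all moment conditions. It turns out that stationary measures then exist for no more groups than invariant ones do.

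\begin{maintheorem}\label{thm:supra}
For a countable group $\Gamma$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\Gamma$ is supramenable.
\item For every probability measure $\mu$ on $\Gamma$, every co-compact $\Gamma$-space has a nonzero $\mu$-stationary Radon measure.
\item For every probability measure $\mu$ on $\Gamma$, every nonempty $A\subseteq\Gamma$ has mass one for some $\mu$-stationary, finitely additive measure on $\Gamma$.
\end{enumerate}
If $\Gamma$ is not supramenable, then (ii) and (iii) fail for a symmetric, fully supported $\mu$. The action in (ii) can be taken to be a free, minimal action on the non-compact, locally compact Cantor set.
\end{maintheorem}

We deduce this from a criterion that applies to one action at a time. Call a Radon measure $\lambda$ on a $\Gamma$-space \emph{coarsely invariant} if $\sup_g\lambda(gL)<\infty$ for every compact $L$, and $\inf_g\lambda(gL)>0$ for some compact $L$. Nonzero invariant measures have this property, and so does every probability measure on a compact space.

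\begin{maintheorem}\label{thm:criterion}
Let $\Gamma$ be countable and let $X$ be a co-compact $\Gamma$-space. The following are equivalent.
\begin{enumerate}[(i)]
\item $X$ has a nonzero $\mu$-stationary Radon measure for every probability measure $\mu$ on $\Gamma$.
\item The same holds for every symmetric, fully supported $\mu$.
\item $X$ has a coarsely invariant Radon measure.
\end{enumerate}
If $\Gamma$ is amenable, these hold if and only if $X$ has a nonzero invariant Radon measure.
\end{maintheorem}

The main step is the construction of $\mu$ when (iii) fails. As in the work of Kaimanovich and Vershik \cite{KV} and Rosenblatt \cite{Ros81}, $\mu$ is a sum of pieces, each of which averages out the effect of the preceding ones. Their estimates are in total variation, and so do not control unbounded objects such as infinite measures. We add to each piece a small correction that dominates its error \emph{pointwise}. The errors are then bounded by the tails of a series whose convergence is forced by stationarity itself. To apply the criterion to a nonamenable group, we build a suitable action from a Lyapunov function on a strongly proximal space.

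\subsection{Positive harmonic functions on amenable groups}

By \cite{KV,Ros81}, every countable amenable group has a symmetric, fully supported probability measure whose \emph{bounded} harmonic functions are constant. Our construction gives the same for \emph{positive} harmonic functions.

\begin{maintheorem}\label{thm:liouville}
Every countable amenable group has a symmetric, fully supported probability measure $\mu$ for which every positive $\mu$-harmonic function is constant.
\end{maintheorem}

In contrast, Amir and Kozma \cite{AK} showed that on a group of exponential growth every finitely supported, nondegenerate $\mu$ has a nonconstant positive harmonic function.

\subsection{Necessity of co-compactness}

Matui and R{\o}rdam \cite{MR} showed that every countably infinite group has an action on a locally compact space with no nonzero invariant Radon measure. The stationary analogue was proved in \cite{AHPTZ} for symmetric measures on virtually nilpotent groups and for simple random walk on free groups, and was predicted there for all infinite groups. We confirm this for countable groups, with no restriction on the tails of $\mu$.

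\begin{maintheorem}\label{thm:noncocompact}
Let $\mu$ be a nondegenerate probability measure on a countably infinite group $\Gamma$. Then there is a second countable $\Gamma$-space with no nonzero $\mu$-stationary Radon measure.
\end{maintheorem}

\subsection{Open questions}

The measures in Theorem~\ref{thm:supra} come with no moment bounds. We do not know whether every finitely generated, non-supramenable group has a counterexample with a finite exponential moment, or even with a finite first moment. We have also not extended Theorems~\ref{thm:supra}--\ref{thm:noncocompact} to non-discrete groups.

\section{Definitions}\label{sec:defs}

Throughout, $\Gamma$ is a countable discrete group. All the $G$-spaces we work with are $\sigma$-compact. In a co-compact $G$-space we fix a compact set $K$ such that the translates of its interior cover $X$, and a function $\varphi\in C_c(X)$ with $1_K\le\varphi\le1$.

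We identify Radon measures with positive linear functionals on $C_c(X)$, and give them the topology of pointwise convergence on $C_c(X)$. A closed set of Radon measures is compact if it is uniformly bounded on each compact subset of $X$.

We write $[gf](x)=f(g^{-1}x)$ and $[g\lambda](E)=\lambda(g^{-1}E)$. For a finite positive measure $\nu$ on $G$, let $\check\nu$ be its image under inversion and $\nu^{(n)}$ its $n$th convolution power, with $\nu^{(0)}=\delta_e$. For a bounded continuous $f$ on $X$, the functions
\[
[\nu*f](x)=\int f(g^{-1}x)\,\dd\nu(g),\qquad [P_\nu f](x)=\int f(gx)\,\dd\nu(g)
\]
are bounded and continuous, and they coincide if $\nu$ is symmetric. A Radon measure $\lambda$ is $\mu$-stationary if $\lambda(P_\mu f)=\lambda(f)$ for all nonnegative $f\in C_c(X)$. By monotone convergence this identity, like the corresponding inequalities, extends to all nonnegative bounded continuous $f$. A function $h\colon\Gamma\to[0,\infty)$ is $\mu$-harmonic if $\mu*h=h$, that is, if it defines a stationary Radon measure on $X=\Gamma$.

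Let $\cR\neq\{\emptyset\}$ be a ring of subsets of $\Gamma$ that is invariant under left translations. A \emph{content} on $\cR$ is a finitely additive map $M\colon\cR\to[0,\infty)$. It is \emph{$\mu$-excessive} if
\[
\sum_g\mu(g)M(g^{-1}E)\le M(E)\qquad\text{for all }E\in\cR,
\]
and \emph{$\mu$-stationary} if equality always holds. We use the same terms for finitely additive measures $2^\Gamma\to[0,\infty]$. If $\mu$ is nondegenerate, iterating this inequality gives constants $C_g$, depending only on $\mu$ and $g$, such that every excessive $M$ satisfies
\begin{equation}\label{eq:harnack}
M(gE)\le C_g\,M(E).
\end{equation}

The Stone space $X(\cR)$ is a totally disconnected $\Gamma$-space whose compact open sets correspond to the members of $\cR$. Radon measures on $X(\cR)$ correspond to contents on $\cR$. This correspondence respects stationarity, because every nonnegative $f\in C_c(X(\cR))$ is an increasing limit of nonnegative, locally constant functions. If $\cR$ is countable, then $X(\cR)$ is second countable. A set is \emph{$A$-bounded} if finitely many translates of $A$ cover it. If $A\in\cR$ and all members of $\cR$ are $A$-bounded, then $X(\cR)$ is co-compact.

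\section{Proofs}

We prove Theorems~\ref{thm:criterion} and~\ref{thm:liouville} before Theorem~\ref{thm:supra}, which relies on the first of them.

\subsection{Proof of Theorem~\ref{thm:exist}}

Let $S$ be the generating neighborhood that defines $|\cdot|$, and let $X$ be a co-compact $G$-space. Every compact subset of $X$ lies in some $S^nK$. Write $P=P_\mu$, and let $\cC$ be the set of Radon measures $\lambda$ such that $\lambda(\varphi)=1$ and $\lambda(Pf)\le2\lambda(f)$ for all nonnegative $f\in C_c(X)$.

\begin{lemma}\label{lem:compact}
The set $\cC$ is compact, and for every nonnegative $f\in C_c(X)$ the map $\lambda\mapsto\lambda(Pf)$ is continuous on $\cC$.
\end{lemma}

\begin{proof}
The measure $\bar\mu=\sum_{n\ge0}4^{-n}\mu^{(n)}$ has full support, and $\lambda(P_{\bar\mu}f)\le2\lambda(f)$ for $\lambda\in\cC$ and $f\geq 0$. Choose an open neighborhood $V$ of $e$ with $V^2\subseteq S$, and cover $S^2$ by finitely many sets $s_iV$. If $s\in s_iV$ then $Ss^{-1}\supseteq Vs_i^{-1}$. Hence there is a $c>0$ with $\bar\mu(Ss^{-1})\ge c$ for all $s\in S^2$.

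Let $L\subseteq X$ be compact, and let $f\in C_c(X)$ satisfy $f\ge1_{SL}$. If $x=sy$ with $s\in S^2$ and $y\in L$, then $[P_{\bar\mu}f](x)\ge\bar\mu(Ss^{-1})\ge c$. Integrating, and taking the infimum over $f$, we get
\[
\lambda(S^2L)\le(2/c)\,\lambda(SL)\qquad\text{for all }\lambda\in\cC.
\]
The function $P_{\bar\mu}\varphi$ is continuous and strictly positive, and has integral at most $2$. So $\lambda(SK)$ is bounded uniformly over $\cC$. By induction there is a constant $C$ such that
\begin{equation}\label{eq:growth}
\lambda(S^nK)\le C^n\qquad\text{for all }\lambda\in\cC\text{ and }n\ge1.
\end{equation}
The map $\lambda\mapsto\lambda(Pf)$ is lower semicontinuous, so $\cC$ is closed. By \eqref{eq:growth} it is compact.

Now let $f\ge0$ be supported in $S^mK$, and let $\mu_n$ be the restriction of $\mu$ to $\{|g|=n\}$. Then $P_{\mu_n}f\in C_c(X)$ is supported in $S^{n+m}K$, so
\[
\lambda(P_{\mu_n}f)\le\|f\|_\infty\,\mu(\{|g|=n\})\,C^{n+m}.
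\]
The moment assumption makes the right side summable in $n$. Thus $\lambda(Pf)=\sum_n\lambda(P_{\mu_n}f)$ is a uniformly convergent series of continuous functions on $\cC$.
\end{proof}

As in \cite{AHPTZ}, and in the construction of the Martin boundary, we take a limit of normalized Green measures. Letting the pole leave every compact set while the killing rate tends to zero handles the recurrent and transient cases together.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
If $X$ is compact we apply the Markov--Kakutani theorem. Otherwise choose $x_n\notin S^nK$ and $\theta_n\in[1/2,1)$ with $\theta_n\to1$, and define
\[
\eta_n(f)=\sum_{j\ge0}\theta_n^j[P^jf](x_n),\qquad\lambda_n=\frac{\eta_n}{\eta_n(\varphi)}.
\]
Here $0<\eta_n(\varphi)<\infty$, by nondegeneracy and co-compactness. We have
\[
\theta_n\lambda_n(Pf)=\lambda_n(f)-\frac{f(x_n)}{\eta_n(\varphi)},
\]
and so $\lambda_n\in\cC$. For a given $f\in C_c(X)$ the last term is zero for all large $n$. By Lemma~\ref{lem:compact}, the sequence $(\lambda_n)$ has a cluster point in $\cC$, and every cluster point is stationary.

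For the second assertion, let $\cR$ be the ring of all $A$-bounded sets. Applying the first assertion to $X(\cR)$ gives a nonzero stationary content $M$ on $\cR$. By \eqref{eq:harnack} we have $M(A)>0$, and we normalize so that $M(A)=1$. Set $M(E)=\infty$ for $E\notin\cR$. Since $\cR$ is invariant and closed under taking subsets, this extension is finitely additive and stationary.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Write $r_+=\max(r,0)$. For $\kappa\ge1$ let
\[
U(r)=e^{-\kappa r}(1+r)^{-2}.
\]
Weights of this type are familiar from the theory of subexponential distributions \cite{CNW}. The property we need is that for every real $r\ge0$,
\begin{equation}\label{eq:conv}
\sum_{n\ge0}U(n)\,U((r-n)_+)\le16\,U(r).
\end{equation}
Indeed, if $n\le r$ then one of $n$ and $r-n$ is at least $r/2$, so these terms contribute at most $8\zeta(2)U(r)<14U(r)$. The terms with $n>r$ contribute at most $2U(r)$.

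\begin{lemma}\label{lem:jumps}
Let $\Gamma$ be generated by a finite symmetric set $S$, let $t\in S$, and let $\ell\colon X\to[0,\infty)$ be a proper continuous function on a $\Gamma$-space. Suppose that:
\begin{enumerate}[(a)]
\item $\ell(tx)=(\ell(x)-1)_+$ and $|\ell(sx)-\ell(x)|\le1$ for all $x\in X$ and $s\in S$;
\item there is a finitely supported probability measure $\alpha$ such that, for every $\tau\in[0,1]$, the function $u_\tau=U(\ell)e^{-\tau\ell}$ satisfies $P_\alpha u_\tau\le0.95\,u_\tau$;
\item $w$ is nondecreasing, and $w(N)\le e^{\kappa N/4}$ for infinitely many $N$.
\end{enumerate}
Then $X$ is co-compact, and there is a nondegenerate $\mu$ with finite $w$-moment for which $X$ has no nonzero stationary Radon measure. If $\alpha$ is symmetric then so is $\mu$.
\end{lemma}

\begin{proof}
By (a), every orbit meets the compact set $\{\ell=0\}$. Fix $\eps>0$ with
\begin{equation}\label{eq:eps}
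\eps\,(4e^{\kappa+1}|S|+2+16e)\le0.01.
\end{equation}
Let $N_0=1$. For $k\ge1$ put $\tau_k=1/N_{k-1}$, and choose an integer $N_k>4N_{k-1}$ with
\[
w(N_k)\le e^{\kappa N_k/4}\qquad\text{and}\qquad\bigl((1+N_k)^2/\eps\bigr)^{4/N_k}\le e^{\tau_k/4}.
\]
The sets $I_k=\N\cap[N_k/4,N_k]$ are pairwise disjoint. Define
\begin{gather*}
p_k(r)=U(r)\,e^{-\tau_k(r-3N_k/4)_+},\\
\nu=\sum_{s\in S}\delta_s+\sum_{k\ge1}\sum_{n\in I_k}p_k(n)(\delta_{t^n}+\delta_{t^{-n}}),\qquad
\mu=(1-\eps\nu(\Gamma))\,\alpha+\eps\nu.
\end{gather*}
Since $\nu(\Gamma)\le|S|+4$, this is a nondegenerate probability measure, symmetric if $\alpha$ is. Its $w$-moment is finite, because $w(|t^{\pm n}|)\,p_k(n)\le(1+n)^{-2}$ for $n\in I_k$.

Let $\lambda$ be a $\mu$-stationary Radon measure, and let $L(r)=\lambda(\{\ell\le r\})$. We first bound the growth of $L$. For $r\ge0$ we have $t^{-n}\{\ell\le r\}=\{\ell\le r+n\}$, so
\begin{equation}\label{eq:L}
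\eps\sum_k\sum_{n\in I_k}p_k(n)L(r+n)\le L(r).
\end{equation}
In particular $L(r+n)\le\eps^{-1}(1+N_k)^2e^{\kappa n}L(r)$ for integers $n\in[N_k/4,3N_k/4]$. Every integer $n>N_k$ is a sum of at most $4n/N_k$ integers from this interval. By the choice of $N_k$,
\begin{equation}\label{eq:Lgrowth}
L(n)\le L(0)\,e^{(\kappa+\tau_k/4)n}\qquad\text{for }n>N_k.
\end{equation}
This has two consequences. First, $v_k=u_{\tau_k}$ is $\lambda$-integrable. Second, $p_k(n)L(n)\le L(0)(1+n)^{-2}$ for $n>N_k$. Together with \eqref{eq:L}, the latter shows that the numbers $T_k=\sum_{n\ge N_k/4}p_k(n)L(n)$ satisfy
\begin{equation}\label{eq:T}
\sum_kT_k\le\frac{L(0)}{\eps}+\sum_k\frac{L(0)}{N_k}<\infty.
\end{equation}

Now split off the long inward jumps: write $P_\mu=Q_k+R_k$, where
\[
[R_kf](x)=\eps\sum_{j\ge k}\sum_{n\in I_j}p_j(n)f(t^nx).
\]
To bound $Q_kv_k$, note that $v_k(sx)\le4e^{\kappa+1}v_k(x)$ for $s\in S$, and that $v_k(t^{-n}x)\le v_k(x)$ for $n\geq 0$. The inward jumps $t^n$ that remain in $Q_k$ have $n\le N_{k-1}$, so $e^{\tau_kn}\le e$. By \eqref{eq:conv} they contribute at most $16e\eps\,v_k$. Hence (b) and \eqref{eq:eps} give
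\begin{equation}\label{eq:Q}
Q_kv_k\le0.96\,v_k.
\end{equation}

To bound $R_kv_k$, fix $j\ge k$ and $x\in X$, and let $r=\ell(x)$. If $n\ge r$ then $v_k(t^nx)=1$. If $n<r$ then, since $\tau_k\ge\tau_j$,
\[
p_j(n)v_k(t^nx)\le U(n)U(r-n)\,e^{-\tau_j(r-3N_j/4)_+}.
\]
By \eqref{eq:conv}, the terms with $n\in I_j$ and $n<r$ sum to at most $16p_j(r)\le64e^{\kappa+1}p_j(\lceil r\rceil)$, and there are such terms only if $\lceil r\rceil\ge N_j/4$. Therefore, with $C=1+64e^{\kappa+1}$,
\[
\sum_{n\in I_j}p_j(n)v_k(t^nx)\le C\sum_{n\ge N_j/4}p_j(n)\,1_{\{\ell\le n\}}(x).
\]
Integrating gives $\lambda(R_kv_k)\le C\sum_{j\ge k}T_j$. Since $\lambda(P_\mu v_k)=\lambda(v_k)<\infty$, it follows from \eqref{eq:Q} that
\[
0.04\,L(0)\le0.04\,\lambda(v_k)\le\lambda(R_kv_k)\le C\sum_{j\ge k}T_j.
\]
The right side tends to zero by \eqref{eq:T}. So $L(0)=0$, and then $\lambda=0$ by \eqref{eq:Lgrowth}.
\end{proof}

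\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Condition (c) of Lemma~\ref{lem:jumps} holds for all large $\kappa$, so it remains to arrange (a) and (b).

For (i), let $tx=x/2$, let $S$ consist of $t^{\pm1}$ and $x\mapsto x\pm1$, and let $\ell(x)=\log_2\max(|x|/2,1)$. Then (a) holds. Let $\alpha$ be uniform on the two maps $x\mapsto4(x\pm1)$. For $x\ge0$ we have $\ell(4(x+1))\ge\ell(x)+1$ and $\ell(4(x-1))\ge\ell(x)$, and the case $x\le0$ is symmetric. Hence $P_\alpha u_\tau\le\frac12(1+e^{-\kappa})u_\tau$, which gives (b).

For (ii), write $\bF_3=\langle a,b,t\rangle$, with its standard generators. Fix a large integer $m\ge100$ and let $\kappa=m\log2$. Let $X$ be the product of $\langle a,b\rangle$ with a Cantor set, let $a$ and $b$ act by left multiplication on the first coordinate, and put $\ell(g,y)=|g|/m$. The sets $\{\ell\le1\}$ and $\{\ell=n/m\}$, $n\geq 0$, are open Cantor sets. So we can let $t$ act by a homeomorphism that maps $\{\ell\le1\}$ onto $\{\ell=0\}$, and $\{\ell=1+n/m\}$ onto $\{\ell=n/m\}$ for each $n\ge1$. Then (a) holds. Let $\alpha$ be uniform on $\{a^{\pm1},b^{\pm1}\}$. At each point, at least three of these generators increase $\ell$ by $1/m$, which multiplies $u_\tau$ by at most $1/2$. The remaining one multiplies $u_\tau$ by at most $2e^{3/m}$. Since $3/8+e^{0.03}/2<0.95$, (b) holds.
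\end{proof}

\subsection{Proofs of Theorems~\ref{thm:criterion} and~\ref{thm:liouville}}

Let $X$ be a co-compact $\Gamma$-space. For a bounded continuous function $f$ on $X$ define
\[
\|f\|=\inf\{\beta(\Gamma)\,:\,\beta\text{ is a finite positive measure on }\Gamma\text{ with }|f|\le\beta*\varphi\}.
\]
Similar domination norms arise in connection with Monod's fixed-point property for cones \cite{Monod}. This quantity is subadditive, $\Gamma$-invariant and monotone in $|f|$, and it satisfies $\|\nu*f\|\le\nu(\Gamma)\|f\|$. By co-compactness it is finite on $C_c(X)$, where it is a norm since $\|f\|\geq\|f\|_\infty$.

\begin{proposition}\label{prop:key}
Let $V\subseteq C_c(X)$ be a $\Gamma$-invariant linear subspace such that
\begin{equation}\label{eq:average}
\inf_\alpha\|\alpha*f\|=0\qquad\text{for every }f\in V,
\end{equation}
where $\alpha$ ranges over finitely supported probability measures. Let $f_0,f_1,\ldots\in V$. Then there is a symmetric, fully supported probability measure $\mu$ on $\Gamma$ such that $\lambda(f_i)=0$ for every $i$ and every $\mu$-stationary Radon measure $\lambda$.
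\end{proposition}

\begin{proof}
We begin by strengthening \eqref{eq:average}. Let $h_1,\ldots,h_m$ be functions of the form $\nu*f$, with $\nu$ finite and $f\in V$. We claim that a single symmetric probability measure $\alpha$ makes all the norms $\|\alpha*h_i\|$ as small as we wish. Truncating each $\nu$, we may assume that $h_i\in V$. Apply \eqref{eq:average} to $h_1$ to get $\alpha_1$, then to $\alpha_1*h_2$ to get $\alpha_2$, and so on. Convolution by a probability measure does not increase the norm. So with $\alpha'=\alpha_m*\cdots*\alpha_1$, the measure $\alpha=\check\alpha'*\alpha'$ proves the claim.

\medskip
\emph{Construction of $\mu$.} We define symmetric measures $\mu_0,\mu_1,\ldots$ with $\mu_k(\Gamma)=2^{-k-1}$, and let $\mu=\sum_k\mu_k$. Suppose that $\mu_0,\ldots,\mu_{k-1}$ have been defined. The Green measure
\[
\cG_k=\sum_{n\ge0}(\mu_0+\cdots+\mu_{k-1})^{(n)}
\]
is symmetric and has mass $2^k$; in particular $\cG_0=\delta_e$. Put
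\[
u_{i,k}=\cG_k*f_i,\qquad F_{i,k}=\max_{j\le k}|u_{i,j}|,\qquad q_k=8^{-k-1}.
\]
We choose three symmetric probability measures $\alpha_k$, $\beta_k$ and $\nu_k$.

First, by the claim, choose $\alpha_k$ so that
\begin{equation}\label{eq:alpha}
\sum_{i,j\le k}\|\alpha_k*u_{i,j}\|<q_k.
\end{equation}
Second, choose a fully supported $\beta_k$ such that
\begin{equation}\label{eq:beta}
\cG_k\le2^{k+2}\beta_k\qquad\text{and}\qquad|\alpha_k*u_{i,j}|\le4q_k\,\beta_k*\varphi\quad\text{for }i,j\le k.
\end{equation}
This is possible: by \eqref{eq:alpha} there is a $\beta$ of mass less than $q_k$ with $|\alpha_k*u_{i,j}|\le\beta*\varphi$ for all $i,j\le k$, and the symmetric measure $(\beta+\check\beta)/(4q_k)+2^{-k-2}\cG_k$ has mass less than one. Third, by the same symmetrization, choose $\nu_k$ so that
\begin{equation}\label{eq:nu}
F_{i,k}\le2^{i+2}(1+\|F_{i,k}\|)\,\nu_k*\varphi\qquad\text{for }i\le k.
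\end{equation}
Now let
\[
\gamma_k=\sum_{n\ge0}2^{-n-1}\nu_k^{(n)},\qquad\sigma_k=\gamma_k*\beta_k*\gamma_k,\qquad\mu_k=(2^{-k-1}-q_k)\alpha_k+q_k\sigma_k.
\]
The measure $\sigma_k$ is a symmetric probability measure. Since $\delta_e\le2\gamma_k$ and $\gamma_k*\nu_k\le2\gamma_k$, it satisfies
\begin{equation}\label{eq:sigma}
\beta_k\le4\sigma_k\qquad\text{and}\qquad\sigma_k*\nu_k\le2\sigma_k.
\end{equation}
This completes the definition of $\mu$, which is symmetric and fully supported.

\medskip
\emph{A pointwise bound.} Expand $\cG_{k+1}$ as a sum of words in $\mu_0,\ldots,\mu_k$, and split each word at the rightmost occurrence of $\mu_k$, if there is one. This gives $\cG_{k+1}=\cG_k+\cG_{k+1}*\mu_k*\cG_k$. So for $k\ge i$, by \eqref{eq:alpha},
\[
\|u_{i,k+1}-u_{i,k}\|\le2^{k+1}\|\mu_k*u_{i,k}\|\le2^{k+1}q_k\bigl(1+2^k\|f_i\|\bigr).
\]
The right side is summable in $k$. Since $F_{i,k}\le|f_i|+\sum_{j<k}|u_{i,j+1}-u_{i,j}|$, it follows that
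\[
D_i=2^{i+2}\sup_k(1+\|F_{i,k}\|)<\infty.
\]
Combining \eqref{eq:beta}, \eqref{eq:nu} and \eqref{eq:sigma}, we find that for $i,j\le k$,
\begin{equation}\label{eq:pointwise}
\begin{split}
|\mu_k*u_{i,j}|&\le|\alpha_k*u_{i,j}|+q_k\,\sigma_k*F_{i,k}\\
&\le4q_k\,\beta_k*\varphi+q_kD_i\,\sigma_k*\nu_k*\varphi\\
&\le(16+2D_i)\,\mu_k*\varphi.
\end{split}
\end{equation}

\medskip
\emph{Conclusion.} Let $\lambda$ be a $\mu$-stationary Radon measure. As $\mu$ is symmetric, $\lambda(\mu*f)=\lambda(f)$ for bounded continuous $f\ge0$. In particular
\begin{equation}\label{eq:series}
\sum_k\lambda(\mu_k*\varphi)=\lambda(\varphi)<\infty.
\end{equation}
Fix $i$ and $j\ge i$, and let $u=u_{i,j}$. By \eqref{eq:beta} and \eqref{eq:sigma}, $\cG_j$ is at most a constant multiple of $\mu$. So $|u|$ is at most a constant multiple of $\mu*|f_i|$, which is integrable. Hence $u$ and $\mu*|u|$ are integrable, and $\lambda(\mu*u)=\lambda(u)$. By the definition of $\cG_j$,
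\[
f_i=u-(\mu_0+\cdots+\mu_{j-1})*u=u-\mu*u+\sum_{k\ge j}\mu_k*u.
\]
Integrating and using \eqref{eq:pointwise} gives
\[
|\lambda(f_i)|\le(16+2D_i)\sum_{k\ge j}\lambda(\mu_k*\varphi).
\]
By \eqref{eq:series}, the right side tends to zero as $j\to\infty$.
\end{proof}

\begin{remark}
The measure $\mu$ is fixed before $\lambda$ is chosen, and nothing is assumed about the growth of $\lambda$. This is possible because \eqref{eq:pointwise} compares the error made by $\mu_k$ with $\mu_k$ itself. The fact that the error has small norm would not be enough.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
Take $X=\Gamma$ and $\varphi=\delta_e$, so that $\|\cdot\|$ is the $\ell^1$ norm. Let $V$ be the space of finitely supported functions with sum zero. Uniform measures on right F{\o}lner sets show that \eqref{eq:average} holds. Apply Proposition~\ref{prop:key} to an enumeration of the functions $\delta_g-\delta_e$. A positive $\mu$-harmonic function $h$ is a stationary Radon measure on $X$, and so $h(g)=h(e)$ for every $g$.
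\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $\lambda$ is coarsely invariant, and let $\cD$ be the closed convex hull of its orbit. The upper bounds in the definition make $\cD$ compact, and the lower bound shows that $0\notin\cD$. For $f\in C_c(X)$, the numbers $[g\eta](f)$ are bounded uniformly over $g\in\Gamma$ and $\eta\in\cD$. So for every probability measure $\mu$, the map $\eta\mapsto\sum_g\mu(g)g\eta$ is a continuous affine self-map of $\cD$, and has a fixed point. Thus (iii) implies (i). If $\Gamma$ is amenable then it has a fixed point in $\cD$, which proves the last assertion once the equivalence is known. Clearly (i) implies (ii).

Assume (ii). If \eqref{eq:average} held for $V=C_c(X)$, then Proposition~\ref{prop:key} would give a symmetric, fully supported $\mu$ such that $\lambda(\varphi)=0$ for every stationary $\lambda$. Then also $\lambda(g\varphi)=0$ for all $g$, so $\lambda=0$, contrary to (ii). Hence there are $f\in C_c(X)$ and $\delta>0$ such that the convex hull of $\Gamma f$ has distance at least $\delta$ from zero. Replacing $f$ by $|f|$, we may assume that $f\ge0$.

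By the Hahn--Banach theorem there is a linear functional $\Lambda$ on $C_c(X)$ with $|\Lambda(h)|\le\|h\|$ for all $h$, and $\Lambda(gf)\ge\delta$ for all $g$. It is bounded on order intervals. Its modulus, given for $h\ge0$ by $\lambda(h)=\sup\{\Lambda(h'):|h'|\le h\}$, is therefore a Radon measure. For all $g\in\Gamma$ and all nonnegative $h\in C_c(X)$ we have $\lambda(gh)\le\|h\|$ and $\lambda(gf)\ge\delta$. So $\lambda$ is coarsely invariant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:supra}}

The paradoxical set $A=\Gamma$ in a nonamenable group leads to a compact space, where stationary measures always exist. So these groups need a separate construction.

We use the following form of Furstenberg's characterization of amenability \cite[Theorem III.3.1]{Glasner}. A nonamenable group $\Gamma$ has a minimal, strongly proximal action on a compact Hausdorff space $Z$ with more than one point. This means that the orbit closure of every probability measure on $Z$ contains every point mass. In particular $Z$ has no invariant probability measure.

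\begin{lemma}\label{lem:lyapunov}
Let $Z$ be as above, let $z_0\in Z$, and let $\pi$ be a symmetric, fully supported probability measure on $\Gamma$. There are constants $\theta\in(0,1)$ and $B>0$, and a lower semicontinuous function $h\colon Z\to[0,\infty]$, such that
\[
h(z_0)=\infty,\qquad\min h\le B,\qquad\pi*h\le\theta h+(1-\theta)B.
\]
\end{lemma}

\begin{proof}
Let $\rho>0$ be the norm of convolution by $\pi$ on $\ell^2(\Gamma z_0)$. If $\rho=1$, there are nonnegative unit vectors $\xi_n$ with $\langle g\xi_n,\xi_n\rangle\to1$ for every $g$. The probability measures $\xi_n^2$ then have an invariant cluster point on $Z$, which is impossible. So $\rho<1$, and $\pi^{(N)}*1_{\{z_0\}}\le\rho^N$ everywhere on $Z$.

Fix $N\ge1$, and let $\psi$ range over the continuous functions $Z\to[0,1]$ with $\psi(z_0)=1$. The continuous functions $\pi^{(N)}*\psi$ form a downward directed family, with pointwise infimum $\pi^{(N)}*1_{\{z_0\}}$. By compactness, some $\psi_N$ satisfies $\pi^{(N)}*\psi_N\le2\rho^N$ everywhere. Fix $\theta\in(\rho,1)$ and put
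\[
h_N=\sum_{n=0}^{N-1}\theta^{-n}\pi^{(n)}*\psi_N.
\]
Then $h_N(z_0)\ge1$ and $\pi*h_N\le\theta h_N+2(\rho/\theta)^N$. Let $h=\sum_Nh_N$, and define $B$ by $(1-\theta)B=2\sum_N(\rho/\theta)^N$. It remains to check that $\min h\le B$. Let $\eta$ be a $\pi$-stationary probability measure on $Z$. Then $(1-\theta)\eta(h_N)\le2(\rho/\theta)^N$, and so $\eta(h)\le B$.
\end{proof}

\begin{proposition}\label{prop:nonamenable}
Let $\Gamma$ be nonamenable. There is a nonempty $A\subseteq\Gamma$ such that, for the ring $\cR$ generated by the translates of $A$, the space $X(\cR)$ has no coarsely invariant measure.
\end{proposition}

\begin{proof}
In the notation of Lemma~\ref{lem:lyapunov}, choose $z_1$ with $h(z_1)\le B$. Let
\[
H(g)=h(gz_1),\qquad A=\{g\in\Gamma:H(g)\le4B\}.
\]
Then $e\in A$, and $\pi^{(n)}*H\le\theta^nH+B$ for all $n$. In particular $\pi(s^{-1})H(sg)\le H(g)+B$ for all $s,g\in\Gamma$, so $H$ is bounded on every $E\in\cR$. Let $M$ be a content on $\cR$ with $D=\sup_gM(gA)<\infty$. We must show that $\inf_gM(gE)=0$ for every $E\in\cR$.

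We first show that $M$ is bounded. Given $E\in\cR$, choose $n$ with $\theta^nH\le B$ on $E$. Then $\pi^{(n)}*H\le2B$ on $E$, so Markov's inequality gives $\pi^{(n)}*1_A\ge1/2$ on $E$. If $F\subseteq\Gamma$ is finite and $\pi^{(n)}(F)\ge3/4$, it follows that
\[
1_E\le4\sum_{s\in F}\pi^{(n)}(s)1_{sA}.
\]
Hence $M(E)\le4D$ for every $E\in\cR$.

Now fix a nonempty $E\in\cR$ and $\eps>0$. The closed set $\{h\le\sup_EH\}$ contains $Ez_1$ and does not contain $z_0$. So there is a continuous $\chi\colon Z\to[0,1]$ with $\chi=1$ on $Ez_1$ and $\chi(z_0)=0$. We claim that $\alpha*\chi\le\eps$ for some finitely supported probability measure $\alpha$. If not, the Hahn--Banach theorem gives a signed measure $\eta$ on $Z$, of norm one, with $\eta(g\chi)\ge\eps$ for all $g$. The probability measure $|\eta|$ has the same property. This is impossible, since its orbit closure contains $\delta_{z_0}$.

For $x\in\Gamma$ we have $1_{gE}(x)\le[g\chi](xz_1)$. So with $E'=\bigcup_{g\in\supp\alpha}gE\in\cR$,
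\[
\sum_g\alpha(g)1_{gE}\le\eps1_{E'}.
\]
Therefore $\inf_gM(gE)\le\eps M(E')\le4\eps D$, and $\eps$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:supra}]
Invariant measures are stationary for every $\mu$. So (i) implies (iii) by definition, and (i) implies (ii) by \cite[Theorem 1.1]{KMR}.

Suppose that $\Gamma$ is not supramenable. We claim that there are a nonempty $A\subseteq\Gamma$, and a countable invariant ring $\cR\ni A$ of $A$-bounded sets, such that $X=X(\cR)$ has no coarsely invariant measure. For nonamenable $\Gamma$ this is Proposition~\ref{prop:nonamenable}. For amenable $\Gamma$ we use Tarski's theorem (see \cite[\S2]{KMR}), by which some nonempty $A\subseteq\Gamma$ is paradoxical: it has two disjoint subsets, each equidecomposable with $A$. Let $\cR$ be generated by the translates of the finitely many pieces involved. An invariant content $M$ on $\cR$ satisfies $2M(A)\le M(A)$, and hence vanishes. The claim now follows from the last assertion of Theorem~\ref{thm:criterion}.

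By Theorem~\ref{thm:criterion}, there is a symmetric, fully supported $\mu$ for which $X$ has no nonzero stationary Radon measure. So (ii) fails. A $\mu$-stationary, finitely additive measure on $\Gamma$ that gives mass one to $A$ would be finite on $\cR$, by \eqref{eq:harnack}, and would define such a Radon measure. So (iii) fails as well.

Finally, every countably infinite group acts freely on a Cantor set $Z'$ \cite{HM}. The product $X\times Z'$ is free and co-compact. Every nonempty closed invariant subset of it meets a fixed compact set, so by Zorn's lemma there is a minimal one, $Y$. The projection $Y\to X$ is proper and equivariant, so $Y$ has no nonzero $\mu$-stationary Radon measure. In particular $Y$ is not compact. It has no isolated points, since otherwise it would be a single discrete orbit, on which counting measure is invariant. As $Y$ is second countable and totally disconnected, it is the non-compact, locally compact Cantor set.
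\end{proof}

\subsection{Proof of Theorem~\ref{thm:noncocompact}}

As in \cite{MR,AHPTZ}, we build a sequence of sets, each of which must have infinite mass if the preceding one has positive mass. A compactness argument replaces the explicit knowledge of positive harmonic functions used in \cite{AHPTZ}.

Let $\{e\}=A_0\subseteq A_1\subseteq\cdots\subseteq A_n$ be subsets of $\Gamma$, and let $\cR_j$ be the ring generated by the translates of $A_0,\ldots,A_j$. Call this chain \emph{thin} if $gA_j\cap A_j$ is $A_{j-1}$-bounded whenever $1\le j\le n$ and $g\ne e$.

\begin{lemma}\label{lem:unbounded}
If the chain is thin, then every bounded $\mu$-excessive content on $\cR_n$ is zero.
\end{lemma}

\begin{proof}
Such a content $M$ defines a finite measure $\lambda$ on $X(\cR_n)$ with $\sum_g\mu(g)g\lambda\le\lambda$. The two sides have the same total mass, so $M$ is stationary.

We show by induction on $j$ that all translates of $A_j$ are null. Distinct translates $gA_j$ and $g'A_j$, with $g\neq g'$, have null intersection. This is clear for $j=0$, and for $j\ge1$ it follows from thinness and the induction hypothesis. Since $M$ is bounded, the $\mu$-harmonic function $g\mapsto M(gA_j)$ is summable. It therefore attains its maximum, and is constant by nondegeneracy. As $\Gamma$ is infinite, it is zero. The case $j=n$ gives $M=0$.
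\end{proof}

\begin{lemma}\label{lem:extend}
Every thin chain $A_0\subseteq\cdots\subseteq A_n$ extends to a thin chain $A_0\subseteq\cdots\subseteq A_{n+1}$ such that every $\mu$-excessive content on $\cR_{n+1}$ vanishes on $A_n$.
\end{lemma}

\begin{proof}
Let $\cE$ be the set of excessive contents on $\cR_n$ with $M(A_n)=1$, with the topology of pointwise convergence. It is closed by Fatou's lemma, and pointwise bounded by \eqref{eq:harnack}, so it is compact. Given $T>0$, the open sets $\{M\in\cE:M(E)>T\}$ increase with $E\in\cR_n$, and they cover $\cE$ by Lemma~\ref{lem:unbounded}. So one of them is all of $\cE$. Since $M(D)$ is bounded over $\cE$ for each fixed $D\in\cR_n$, we conclude the following: for every $T$ and every $D\in\cR_n$ there is an $E\in\cR_n$, disjoint from $D$, with $M(E)\ge T$ for all $M\in\cE$.

Let $F_1\subseteq F_2\subseteq\cdots$ be finite symmetric sets that contain $e$ and exhaust $\Gamma$. Put $E_0=B_0=A_n$. For $k\ge1$ choose $E_k\in\cR_n$, disjoint from $F_k(E_0\cup\cdots\cup E_{k-1})$, such that
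\[
M(E_k)\ge\sum_{g\in F_k}C_g\qquad\text{for all }M\in\cE,
\]
where $C_g$ is as in \eqref{eq:harnack}. Let $B_k$ be a maximal subset of $E_k$ with $gB_k\cap B_k=\emptyset$ for all $g\in F_k\setminus\{e\}$. By maximality $E_k\subseteq F_kB_k$. Define $A_{n+1}=\bigcup_{k\ge0}B_k$.

If $g\in F_m\setminus\{e\}$, then by construction $gB_j\cap B_k$ is empty unless $j,k<m$. So $gA_{n+1}\cap A_{n+1}\subseteq E_0\cup\cdots\cup E_{m-1}$, and the extended chain is thin.

The sets $E_k$ are pairwise disjoint, so $B_k=A_{n+1}\cap E_k\in\cR_{n+1}$. Suppose that $M$ is an excessive content on $\cR_{n+1}$ with $M(A_n)>0$, normalized so that $M(A_n)=1$. Its restriction to $\cR_n$ lies in $\cE$. Hence for every $k\ge1$,
\[
\sum_{g\in F_k}C_g\le M(E_k)\le\sum_{g\in F_k}M(gB_k)\le M(B_k)\sum_{g\in F_k}C_g.
\]
So $A_{n+1}$ contains infinitely many disjoint sets of mass at least one, which contradicts $M(A_{n+1})<\infty$.
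\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noncocompact}]
Start from $A_0=\{e\}$ and apply Lemma~\ref{lem:extend} repeatedly. The ring $\cR=\bigcup_n\cR_n$ is countable, so $X(\cR)$ is a second countable $\Gamma$-space. A $\mu$-stationary content on $\cR$ vanishes on every $A_n$, and by \eqref{eq:harnack} on all their translates. It is therefore zero.
\end{proof}

\end{document}
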